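\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\title{Proof of the multiplication table conjecture\\ for large bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numbers of edges in the induced subgraphs of $K_{n,n}$ are, apart from zero, the entries of the $n\times n$ multiplication table. In 2014, Narayanan, Sahasrabudhe and Tomon conjectured that no bipartite graph with $n^2$ edges has fewer induced subgraph sizes than $K_{n,n}$, and they proved this up to a polylogarithmic factor. We prove their conjecture for all sufficiently large $n$. We also show that $K_{n,n}$ is the unique extremal graph, and that a bipartite graph which is not complete has asymptotically at least twice as many sizes.
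\end{abstract}

\section{Introduction}

Let $M(n)$ be the number of distinct products $xy$ of positive integers $x,y\le n$. In 1955, Erd\H os~\cite{Erd55} discovered that $M(n)=o(n^2)$, and the task of estimating $M(n)$ became known as the \emph{multiplication table problem}. After work of Erd\H os~\cite{Erd60} and Tenenbaum~\cite{Ten84}, the order of magnitude was found by Ford~\cite{For08}: we have $M(n)=\Theta(n^2\mu(n))$, where
\[
\mu(n)=(\log n)^{-\delta}(\log\log n)^{-3/2},\qquad \delta=1-\frac{1+\log\log2}{\log 2}=0.086\ldots.
\]
Green and Sawhney~\cite{GS} recently obtained an asymptotic formula for a model problem about permutations, and have announced one for $M(n)$.

The multiplication table is a special case of a graph-theoretic object. For a graph $G$, write
\[
\Phi(G)=\{e(H):H\text{ is an induced subgraph of }G\},
\]
so that $|\Phi(K_{n,n})|=M(n)+1$. This set has mostly been studied for Ramsey graphs (see for example~\cite{AKS}). Kwan and Sudakov~\cite{KS20} showed that it has quadratic size for such graphs, and in~\cite{KS19} they settled a related conjecture of Erd\H os, Faudree and S\'os, in which the number of vertices is also recorded. Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} later proved the Erd\H os--McKay conjecture, that for Ramsey graphs $\Phi(G)$ contains an initial interval of quadratic length. Bipartite analogues of Ramsey graphs were treated by Baksys and Chen~\cite{BC} and by Long and Ploscaru~\cite{LP}.

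Much less is known without a Ramsey assumption. A clique with $m$ edges has only $O(\sqrt m)$ induced subgraph sizes, but bipartite graphs behave very differently. Narayanan, Sahasrabudhe and Tomon~\cite[Conjecture~1.1]{NST} conjectured that $|\Phi(G)|\ge|\Phi(K_{n,n})|$ for every bipartite graph $G$ with $n^2$ edges. They proved that $|\Phi(G)|=\Omega(m/\log^{12}m)$ for bipartite graphs with $m$ edges, and as far as we know this has remained the best general bound. Here we prove the conjecture, in its exact form, for all large $n$.

\begin{thm}\label{thm:main}
Let $n$ be a sufficiently large integer and let $G$ be a bipartite graph with $n^2$ edges and no isolated vertices. Then $|\Phi(G)|\ge|\Phi(K_{n,n})|$, with equality only if $G=K_{n,n}$.
\end{thm}

Theorem~\ref{thm:main} is an immediate consequence of the next two results. The first says that only complete bipartite graphs can come close to being extremal.

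\begin{thm}\label{thm:gap}
Let $G$ be a bipartite graph with $m$ edges and no isolated vertices. If $G$ is not complete bipartite, then $|\Phi(G)|\ge(2-o(1))M(\sqrt m)$.
\end{thm}

The constant $2$ cannot be improved, as one sees by adding a disjoint edge to $K_{n,n}$. The second result compares complete bipartite graphs with each other. Let $M(a,b)$ be the number of distinct entries in the $a\times b$ multiplication table.

\begin{thm}\label{thm:rect}
Let $n$ be a sufficiently large integer. If $a<b$ are positive integers with $ab=n^2$, then $M(a,b)>M(n)$.
\end{thm}

We describe the ideas behind the proofs in Section~\ref{sec:discussion}. Section~\ref{sec:tools} contains the results we quote and some short lemmas, and the main arguments are in Section~\ref{sec:proof}. We finish with a few questions in Section~\ref{sec:concluding}.

\subsection{Notation and basic definitions}

Asymptotic notation has its usual meaning, and refers to $n\to\infty$ (or $m\to\infty$) unless another variable is clearly intended. Implied constants may depend on parameters described as fixed. Logarithms are natural, $p$ always denotes a prime, and $\vartheta(x)=\sum_{p\le x}\log p$. We write $\omega(N)$ and $\tau(N)$ for the numbers of distinct prime factors and of divisors of $N$, and $\varphi$ for Euler's function. The neighbourhood of a vertex $v$ is $N(v)$, and $d_U(v)=|N(v)\cap U|$. Two vertices are \emph{twins} if they have the same neighbourhood.

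For real $a,b>0$ let
\[
T(a,b)=\{xy:x,y\in\NN,\ 1\le x\le a,\ 1\le y\le b\},\qquad M(a,b)=|T(a,b)|,\qquad \rho(a,b)=\frac{M(a,b)}{ab}.
\]
We abbreviate $M(a)=M(a,a)$ and $\rho(a)=\rho(a,a)$. Except in Theorems~\ref{thm:main} and~\ref{thm:rect}, $n$ need not be an integer. Finally, for $a\ge1$ and a positive integer $w$, let
\[
f_w(a)=\frac1a\max\{d:d\mid w,\ d\le a\},\qquad S(a,X)=\sum_{w\le X}\frac{f_w(a)}{w}.
\]
So $f_w(a)$ is close to $1$ when $w$ has a divisor just below $a$.

\section{Discussion and main ideas of the proof}\label{sec:discussion}

Our starting point is the strategy of Kwan and Sudakov~\cite{KS19}. They produce subgraph sizes on two scales. Changing vertices one at a time gives a coarse sequence of sizes, and the gaps in this sequence are filled in using an augmenting matching, made of small tuples of vertices with diverse neighbourhoods. A single random vertex set $U$ converts this diversity into variation among degrees. The point is that the numbers of coarse and fine values multiply.

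In an arbitrary bipartite graph we can hope for only the weakest kind of diversity, namely that two vertices are not twins. This turns out to be enough if we ask for a different kind of variation: the degrees of two non-twins into a random set $U$ are \emph{coprime} with probability $\Omega(1)$. So a matching of $\Omega(\sqrt m)$ non-twin pairs yields sizes in $\Omega(d)$ residue classes modulo $d$, simultaneously for all $d=O(\sqrt m)$. Each coarse step, in which we add a vertex of degree $d$, then creates $\Omega(d)$ new sizes. Coprime degrees and residue classes were also used in~\cite{NST}, where the graph is first made regular on one side at a polylogarithmic cost. Our matching serves all moduli at once, so we need no such step.

It follows that either $|\Phi(G)|=\Omega(m)$, or $G$ contains a complete bipartite graph with $m/3$ edges. In the second case, any deviation of $G$ from being complete bipartite places several translates of a multiplication table inside $\Phi(G)$. These translates are almost disjoint, because typical entries of the table have unusually many prime factors.

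We are left to compare tables of different shapes, and here estimates up to constant factors do not suffice. For $a<n<b$ with $ab=n^2$ we show, up to small errors, that
\[
\rho(a,b)\ \ge\ \rho(a)\ \ge\ \rho(n).
\]
The first inequality comes from removing one prime factor from each entry, which leads to a differential inequality in $b$. A variant of Ford's lower bound construction shows that this inequality has room to spare, unless $b/a$ is close to $1$. That last case is handled by directly counting the entries which are gained and lost.

The second inequality is the most delicate. Write $a=n^\theta$. The logarithms of the large prime factors of a random integer resemble a scale-invariant Poisson process. To pass from $n$ to $a$, we multiply all these logarithms above some threshold by $\theta$, and make room for them by deleting the $Z$ primes just below the threshold. The compression makes the logarithms of the divisors $1/\theta$ times denser, and the deletion makes them at most $2^Z$ times sparser. Now $\E2^Z=1/\theta$. So if the chance of finding a divisor in a given place is a concave function of their density, Jensen's inequality finishes the proof. To justify this we prove a Poisson approximation for the number of such divisors. This form of Poisson behaviour is the central idea of Green and Sawhney~\cite{GS}. We need much less than an asymptotic formula, and a short argument with a Gaussian perturbation will do.

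\section{Basic tools}\label{sec:tools}

\subsection{Primes and divisors}

We freely use Mertens' estimates, the bound $\tau(N)=N^{o(1)}$, and the prime number theorem in the forms
\[
\vartheta(x)=x+O\bigl(xe^{-c\sqrt{\log x}}\bigr),\qquad\sum_{p\le x}\frac1p=\log\log x+c'+O\bigl(e^{-c\sqrt{\log x}}\bigr)
\]
(see~\cite{TenBook}). Let $H(x,y,z)$ count the positive integers up to $x$ with a divisor in $(y,z]$. The three parts of the next theorem are contained in Corollary~3, Theorem~1(v) and Theorem~2 of Ford~\cite{For08}, respectively.

\begin{thm}\label{thm:ford}
The following hold with absolute implied constants.
\begin{enumerate}
\item[(i)] $\rho(n)=\Theta(\mu(n))$.
\item[(ii)] If $0<\eta\le1/2$, $y$ is sufficiently large in terms of $\eta$, and $y\le\sqrt x$, then $H(x,y,e^\eta y)=O(\sqrt\eta\,x\mu(y))$.
\item[(iii)] If $y$ is sufficiently large, $y\le\sqrt x$, $z\ge y+1$ and $x/\log^{10}z\le\Delta\le x$, then
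\[
H(x,y,z)-H(x-\Delta,y,z)=O\bigl((\Delta/x)H(x,y,z)\bigr).
\]
\end{enumerate}
\end{thm}

We also need two special cases of the mean value bounds of Nair and Tenenbaum~\cite{NT}. For fixed $t>0$ and a fixed positive integer $g$,
\begin{equation}\label{eq:NT}
\sum_{N\le x}t^{\omega(N)}=O\bigl(x(\log x)^{t-1}\bigr),\qquad
\sum_{N\le x}t^{\omega(N)+\omega(N+g)}=O\bigl(x(\log x)^{2t-2}\bigr).
\end{equation}
Counting prime factors, as in Erd\H os' original argument, now shows that translates of a multiplication table hardly overlap.

\begin{lem}\label{lem:translates}
Fix $\theta>0$ and a finite set $\Gamma\subseteq\ZZ$. If $a,b\ge n^\theta$ and $ab\le n^2$, then
\[
|T(a,b)+\Gamma|\ge|\Gamma|M(a,b)-o(M(n)).
\]
\end{lem}

\begin{proof}
Say $N$ is \emph{rich} if $\omega(N)>1.4\log\log n$. We have $0.7^{\omega(xy)}\le0.7^{\omega(x)+\omega(y)}\tau(\gcd(x,y))$, so
\[
\sum_{x\le a,\,y\le b}0.7^{\omega(xy)}\le\sum_{g\ge1}\ \sum_{x\le a/g,\,y\le b/g}0.7^{\omega(x)+\omega(y)}=O\bigl(n^2(\log n)^{-0.6}\bigr).
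\]
Here we used \eqref{eq:NT} for $g\le n^{\theta/2}$ and the trivial bound for larger $g$. Hence $O(n^2(\log n)^{-0.6-1.4\log0.7})$ elements of $T(a,b)$ are not rich. Also, by \eqref{eq:NT}, for fixed $g$ there are $O(n^2(\log n)^{0.8-2.8\log1.4})$ integers $N\le n^2$ such that $N$ and $N+g$ are both rich. Both exponents of $\log n$ are less than $-0.1<-\delta$, so both counts are $o(M(n))$. The translates of the set of rich elements of $T(a,b)$ therefore give the required bound.
\end{proof}

\subsection{Removing a prime factor}

The next lemma uses Chebyshev's device of expanding $\log N$ as a sum over the prime factors of $N$. If a prime divides $xy$ then it divides $x$ or $y$, so for $a,b\ge1$ we have
\begin{equation}\label{eq:prime}
pw\in T(a,b)\quad\Longleftrightarrow\quad p\le P_{a,b}(w):=\frac{ab}{w}\max\{f_w(a),f_w(b)\}.
\end{equation}

\begin{lem}\label{lem:cheb}
Uniformly for $2\le a\le b$, we have
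\begin{align}
\rho(a,b)\log(ab)&=\sum_{w\le ab}\frac{\max\{f_w(a),f_w(b)\}}{w}+O(1),\label{eq:cheb}\\
\frac{S(a,ab)}{\log(ab)}&\ge\rho(a)-O\Bigl(\frac1{\log a}\Bigr).\label{eq:stretch}
\end{align}
In particular $\rho(a,b)\ge\rho(a)-O(1/\log a)$.
\end{lem}

\begin{proof}
Let $X=ab$. By \eqref{eq:prime},
\[
\sum_{N\in T(a,b)}\sum_{p\mid N}\log p=\sum_{w\le X}\vartheta(P_{a,b}(w)).
\]
The quantities $\log X-\sum_{p\mid N}\log p$, for $N\le X$, are nonnegative and have sum $O(X)$. So the left side is $M(a,b)\log X+O(X)$. Since $P_{a,b}(w)\le X/w$, replacing $\vartheta(P)$ by $P$ on the right causes a total error of $O\bigl(\sum_{w\le X}(X/w)/\log^2(2X/w)\bigr)=O(X)$. This proves \eqref{eq:cheb}.

Next, $w\in T(a,t)$ if and only if $t\ge w/(af_w(a))$. Therefore
\[
J(b):=\int_0^b\rho(a,t)\frac{dt}t=\sum_{w\le ab}\max\Bigl\{\frac{f_w(a)}w-\frac1{ab},\,0\Bigr\}=S(a,ab)+O(1).
\]
By \eqref{eq:cheb}, there is an absolute constant $C$ with $\rho(a,t)\log(at)\ge J(t)-C$ for all $t\ge a$. Differentiating, we see that $(J(t)-C)/\log(at)$ is nondecreasing for $t\ge a$. At $t=a$ it equals $\rho(a)+O(1/\log a)$, again by \eqref{eq:cheb}, and \eqref{eq:stretch} follows.
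\end{proof}

\subsection{Probabilistic tools}

The following lemma is our substitute for anticoncentration of degrees.

\begin{lem}\label{lem:coprime}
There is an absolute constant $c_0>0$ with the following property. Let $A,A'$ be distinct nonempty subsets of a finite set, and let $U$ be a uniformly random subset of that set. Then $\gcd(|A\cap U|,|A'\cap U|)=1$ with probability at least $c_0$.
\end{lem}

\begin{proof}
Let $r$ be the size of the largest of $A\setminus A'$, $A'\setminus A$ and $A\cap A'$. With probability at least $2^{-3r}$ the set $U$ contains exactly one element of $A\cup A'$, so we may assume that $r$ is large. By symmetry, the largest of the three sets is $A\setminus A'$ or $A\cap A'$. Let $\xi=|A'\cap U|$ in the first case and $\xi=|A'\cap U|-|A\cap U|$ in the second. In both cases the greatest common divisor in question is $\gcd(|A\cap U|,\xi)$, and $\xi$ depends only on the part of $U$ outside the largest set. Moreover, $\xi$ is a translate of a $\operatorname{Bin}(r',1/2)$ variable with $1\le r'\le2r$, and $|\xi|\le r'$.

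By unimodality, a $\operatorname{Bin}(s,1/2)$ variable lies in any given residue class modulo $q$ with probability $1/q+O(s^{-1/2})$. Hence
\[
\E\Bigl[\one_{\xi\ne0}\log\frac{|\xi|}{\varphi(|\xi|)}\Bigr]\le\sum_{p\le r'}\frac2p\Bigl(\frac1p+O\bigl(1/\sqrt{r'}\bigr)\Bigr)=O(1).
\]
As $\Pr(\xi\ne0)\ge1/2$, Markov's inequality shows that with probability at least $1/4$ we have $\xi\ne0$ and $\varphi(|\xi|)/|\xi|=\Omega(1)$. Condition on such an outcome of $U$ outside the largest set. By inclusion-exclusion, $|A\cap U|$ is then coprime to $\xi$ with probability $\varphi(|\xi|)/|\xi|+O(\tau(|\xi|)/\sqrt r)=\Omega(1)$.
\end{proof}

We also record a standard type of estimate for a random walk below a barrier.

\begin{lem}\label{lem:ballot}
Let $\xi_1,\dots,\xi_k$ be independent Poisson variables with mean $1$, and let $W_i=\xi_1+\dots+\xi_i-i$. There is an absolute constant $C_0$ such that with probability $\Omega(k^{-3/2})$ we have
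\begin{equation}\label{eq:ballot}
W_1,\dots,W_k\le0,\qquad W_k=0,\qquad\sum_{i=1}^k2^{W_i}\le C_0,\qquad\sum_{i=1}^k\xi_i2^{i-k}\le C_0.
\end{equation}
\end{lem}

\begin{proof}
Extend the sequence $(\xi_i)$ indefinitely. For $g\ge0$, let $q(j,g)$ be the probability that $W_1,\dots,W_j\le0$ and $W_j=-g$. The ballot theorem~\cite{Tak} says that given $W_t=-(g+1)$, the values $W_1,\dots,W_t$ are all negative with probability $(g+1)/t$. This event forces $\xi_1=0$, so
\[
q(j,g)=e\,\frac{g+1}{j+1}\Pr\bigl(W_{j+1}=-(g+1)\bigr).
\]
By Stirling's formula, $q(j,g)=O((g+1)(j+1)^{-3/2})$, $q(k,0)=\Theta(k^{-3/2})$ and $q(g^2+2g,g)=\Omega((g+1)^{-2})$. Let $q'(j,g)$ be the probability that the walk started at $-g$ stays nonpositive for $j$ steps and ends at $0$. Since $q(g^2+2g,g)q'(j,g)\le q(g^2+2g+j,0)$, we get $q'(j,g)=O((g+1)^2(j+1)^{-3/2})$.

Let $\cB$ be the event that the first two conditions in \eqref{eq:ballot} hold, so that $\Pr(\cB)=q(k,0)$. Then
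\[
\E\Bigl[\one_{\cB}\sum_i2^{W_i}\Bigr]=\sum_{i=1}^k\sum_{g\ge0}2^{-g}q(i,g)q'(k-i,g)=O(k^{-3/2}).
\]
Also, $\E[\xi_i\one_{\cB}]$ is the probability that $\cB$ holds after $\xi_i$ is increased by $1$, which is at most $q(k,1)=O(k^{-3/2})$. Both sums in \eqref{eq:ballot} thus have bounded expectation given $\cB$, and Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall that it suffices to prove Theorems~\ref{thm:gap} and~\ref{thm:rect}. We deduce them from three lemmas, which are proved in Sections~\ref{sec:biclique}, \ref{sec:monotone} and~\ref{sec:gain}. The first is the outcome of the two-scale argument.

\begin{lem}\label{lem:biclique}
There is an absolute constant $c>0$ such that every bipartite graph $G$ with $m$ edges either satisfies $|\Phi(G)|\ge cm$, or contains a complete bipartite graph with at least $m/3$ edges.
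\end{lem}

The second says that the density of the square table is approximately decreasing.

\begin{lem}\label{lem:monotone}
Fix $\theta_0>0$. Uniformly for $\theta_0\le\theta\le1$, we have $\rho(n^\theta)\ge(1-o(1))\rho(n)$.
\end{lem}

The third says that both terms of the maximum in \eqref{eq:cheb} matter.

\begin{lem}\label{lem:gain}
Fix $\theta_0,\eps_0>0$. If $ab=n^2$, $a\ge n^{\theta_0}$ and $b\ge(1+\eps_0)n$, then
\[
\sum_{w\le ab}\frac{\max\{f_w(b)-f_w(a),\,0\}}{w}=\Omega(\mu(n)\log n).
\]
\end{lem}

We first combine Lemmas~\ref{lem:cheb} and~\ref{lem:monotone}.

\begin{cor}\label{cor:shape}
There is an absolute constant $\theta_0>0$ such that the following hold for large $n$, uniformly over positive integers $a\le b$.
\begin{enumerate}
\item[(i)] If $a\le n^{\theta_0}$ then $\rho(a,b)\ge7\rho(n)$.
\item[(ii)] If $a\le n$ then $\rho(a,b)\ge(1-o(1))\rho(n)$.
\end{enumerate}
\end{cor}

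\begin{proof}
By Lemma~\ref{lem:cheb} and Theorem~\ref{thm:ford}(i), there are absolute constants $a_0$ and $c>0$ such that $\rho(a,b)\ge c\mu(a)$ when $a\ge a_0$. For $a_0\le a\le n^{\theta_0}$ this is at least $c\theta_0^{-\delta}\mu(n)$, and for $a<a_0$ we have $\rho(a,b)\ge1/a_0$. So (i) holds if $\theta_0$ is small. For $a>n^{\theta_0}$, part (ii) follows from Lemmas~\ref{lem:cheb} and~\ref{lem:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $n=\sqrt m$. We may assume that $|\Phi(G)|\le2M(n)=o(m)$. By Lemma~\ref{lem:biclique}, $G$ contains a complete bipartite graph with parts $A,B$, where $|A||B|\ge m/3$. By Corollary~\ref{cor:shape}(i), both parts have size at least $n^{\theta_0}$.

Let $\eps=10^{-3}$. Suppose some vertex $v$ on the same side as $A$ has at least $\eps|B|$ neighbours and at least $\eps|B|$ non-neighbours in $B$. Put $y=\lfloor\eps|B|\rfloor$. Using $v$, any $x$ vertices of $A$ and a suitable $y$-subset of $B$, we obtain every size $xy+i$ with $0\le x\le|A|$ and $0\le i\le y$. This gives $\Omega(m)$ sizes, a contradiction. So every vertex on this side is adjacent to more than a $(1-\eps)$-fraction or less than an $\eps$-fraction of $B$. Let $A^+\supseteq A$ be the set of vertices of the first kind. The same argument applies on the other side, and defines $B^+\supseteq B$.

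Let $F$ be the symmetric difference of $G$ and the complete bipartite graph between $A^+$ and $B^+$. Give an edge of $F$ the sign $+1$ if it lies in $G$, and $-1$ otherwise. For a vertex set $R$, let $\Gamma(R)$ be the set of all sums of signs of $F[R']$, over $R'\subseteq R$. Suppose that $|R|\le20$, and that $A'\subseteq A^+\setminus R$ and $B'\subseteq B^+\setminus R$ are sets of size at least $n^{\theta_0}/2$ such that all edges of $F[A'\cup B'\cup R]$ lie inside $R$. Then $\Phi(G)$ contains $xy+\gamma$ whenever $20\le x\le|A'|$, $20\le y\le|B'|$ and $\gamma\in\Gamma(R)$. Indeed, we can extend $R'$ by vertices of $A'\cup B'$ until it has $x$ vertices in $A^+$ and $y$ vertices in $B^+$. Only $O(|A'|+|B'|)=o(M(n))$ products have a factor below $20$, so Lemma~\ref{lem:translates} and Corollary~\ref{cor:shape}(ii) give
\begin{equation}\label{eq:shifts}
|\Phi(G)|\ge\Bigl(|\Gamma(R)|\frac{|A'||B'|}{m}-o(1)\Bigr)M(n).
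\end{equation}

Suppose $F$ has a star, or an induced matching, consisting of $10$ edges of the same sign. Let $R$ be its vertex set, so that $|\Gamma(R)|=11$. Obtain $A',B'$ from $A,B$ by removing $R$ and all $F$-neighbours of $R$. Each part loses at most a $(20\eps+o(1))$-fraction of its vertices, so $|A'||B'|\ge0.3m$. Then \eqref{eq:shifts} contradicts our assumption.

So $F$ has bounded degrees and no large induced matching, and hence has $O(1)$ edges. It has at least one edge, as $G$ is not complete bipartite. Let $R$ consist of the ends of this edge, and obtain $A',B'$ from $A^+,B^+$ by removing all vertices incident to edges of $F$. Now $|\Gamma(R)|=2$ and $|A'||B'|=(1-o(1))m$, so \eqref{eq:shifts} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
By Corollary~\ref{cor:shape}(i) we may assume that $a\ge n^{\theta_0}$. Write $b=(1+\eps)n$, and let $\eps_0$ be a small absolute constant, chosen below. If $\eps\ge\eps_0$, then Lemmas~\ref{lem:cheb}, \ref{lem:monotone} and~\ref{lem:gain} give
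\[
\rho(a,b)\ge\rho(a)+\Omega(\mu(n))-O(1/\log n)>\rho(n),
\]
as required. So assume $\eps<\eps_0$. Let $D$ be the set of products of two integers in $(a,b]$. Then $T(b,b)\subseteq T(a,b)\cup D$, so it suffices to prove that
\begin{equation}\label{eq:near}
M(b)-M(n)>|D|.
\end{equation}

Suppose first that $\eps\le(\log n)^{-2}$. If $y$ is an integer and $y/2<p\le y$, then $py$ lies in $T(y,y)$ but not in $T(y-1,y-1)$. Summing over $n<y\le b$ gives $M(b)-M(n)=\Omega(\eps n^2/\log n)$. On the other hand $|D|\le(b-a)^2\le4\eps^2n^2$, so \eqref{eq:near} holds.

Now suppose that $(\log n)^{-2}<\eps<\eps_0$. The implied constants in the rest of this proof do not depend on $\eps_0$. Every element of $D$ lies in $(a^2,b^2]$ and has a divisor in $(a,e^{2\eps_0}a]$. So Theorem~\ref{thm:ford} gives $|D|=O(\eps\sqrt{\eps_0}\,M(n))$. Next, note that $P_{b,b}(w)\ge(1+\eps)P_{n,n}(w)$. By \eqref{eq:prime}, summing $\sum_{p\mid N}\log p$ over $N\in T(b,b)\setminus T(n,n)$ gives
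\[
(M(b)-M(n))\log(b^2)\ge\sum_{w\le n^2}\Bigl(\vartheta\bigl((1+\eps)P_{n,n}(w)\bigr)-\vartheta\bigl(P_{n,n}(w)\bigr)\Bigr).
\]
For $P\ge P_0:=e^{\sqrt{\log n}}$ we have $\vartheta((1+\eps)P)-\vartheta(P)\ge\eps P/2$. By \eqref{eq:cheb}, $\sum_{w\le n^2}P_{n,n}(w)=\Omega(M(n)\log n)$. The terms smaller than $P_0$ contribute at most $\sum_{w\le n^2}\min\{P_0,n^2/w\}=O(n^2\sqrt{\log n})$ to this sum, which is negligible. Hence $M(b)-M(n)=\Omega(\eps M(n))$, and \eqref{eq:near} holds if $\eps_0$ is small enough.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:biclique}}\label{sec:biclique}

We may assume that $m$ is large. A vertex of degree $\Delta$ gives all sizes up to $\Delta$, so we may also assume that the maximum degree satisfies $\Delta\le c_0m/100$, with $c_0$ as in Lemma~\ref{lem:coprime}.

Each side of $G$ has at most $\sqrt m/2$ vertices of degree greater than $2\sqrt m$, and these vertices span at most $m/4$ edges. So on one side, the set $X$ of vertices with degree between $1$ and $2\sqrt m$ meets at least $3m/8$ edges. Let $Y$ be the other side. Greedily choose disjoint pairs of non-twins in $X$, stopping when we have $t=\lfloor\sqrt m/100\rfloor$ pairs or cannot continue. The set $X'$ of unchosen vertices of $X$ meets at least $3m/8-4t\sqrt m\ge m/3$ edges. If we stopped early, then all vertices of $X'$ are twins, and we have the desired complete bipartite graph.

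Otherwise, the $t$ pairs form our augmenting matching. Let $U$ be a uniformly random subset of $Y$, and say a pair $\{x,x'\}$ is \emph{coprime} if $\gcd(d_U(x),d_U(x'))=1$. By Lemma~\ref{lem:coprime}, with probability at least $c_0/2$ at least $c_0t/2$ of our pairs are coprime. The sum $\sum_{x\in X'}d_U(x)$ has mean at least $m/6$ and variance at most $\Delta m/4$, so it is less than $m/12$ with probability at most $36\Delta/m<c_0/2$. Fix $U$ such that there are at least $c_0t/2$ coprime pairs and this sum is at least $m/12$.

Every subset sum of the numbers $d_U(x)$, for $x\in X$, belongs to $\Phi(G)$. Let $\Sigma_0$ be the set of subset sums using only the coprime pairs. For every $d\ge1$, the set $\Sigma_0$ meets at least $\min\{d,c_0t/2\}$ residue classes modulo $d$. To see this, introduce the pairs one at a time. A nonempty set of residues which is invariant under adding each of two coprime numbers contains all residues, so each pair yields a new residue until none remain.

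Finally, introduce the vertices of $X'$ one at a time. A vertex $x$ with $d=d_U(x)\ge1$ replaces the current set of sums $\Sigma\supseteq\Sigma_0$ by $\Sigma\cup(\Sigma+d)$. Adding $d$ to the largest element of $\Sigma$ in any residue class modulo $d$ gives a new sum. Since $d\le2\sqrt m$, we gain at least $\min\{d,c_0t/2\}=\Omega(d)$ sums. Altogether $|\Phi(G)|=\Omega\bigl(\sum_{x\in X'}d_U(x)\bigr)=\Omega(m)$.\qed

\subsection{Proof of Lemma~\ref{lem:monotone}}\label{sec:monotone}

Let $h=\log n$, $k=\lfloor\log_2h\rfloor$ and $L=(\log k)^2$, so that $\mu(n)=\Theta(h^{-\delta}k^{-3/2})$. We first express $\rho$ as a probability. We then find a threshold at which divisors are sparse, and finally we rescale the primes above this threshold.

Define a random multiset of \emph{points} in $(0,\infty)$ as follows. For each prime with $\log p\le h^{1/3}$, take $G_p$ copies of $\log p$, where $\Pr(G_p=j)=(1-1/p)p^{-j}$. On $(h^{1/3},\infty)$, take a Poisson process with intensity $dt/t$. Let $u$ be exponential with mean $1$. All these objects are independent. Let $E(x)$ be the event that the points in $(0,2x]$ have sum at most $2x$, and some of them have sum in $[x-u,x]$.

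\begin{claim}\label{claim:model}
Uniformly for $\theta_0h\le x\le h$, we have $\Pr(E(x))=(e^{-\gamma}+o(1))\rho(e^x)$, where $\gamma$ is Euler's constant.
\end{claim}

\begin{proof}
Suppose first that we use $G_p$ copies of $\log p$ for \emph{all} primes, and no Poisson process. The integer $\prod_{p\le e^{2x}}p^{G_p}$ takes each value $w\le e^{2x}$ with probability $w^{-1}\prod_{p\le e^{2x}}(1-1/p)$. Also, $w$ has a divisor in $[e^{x-u},e^x]$ with probability $f_w(e^x)$. So in this model $E(x)$ has probability
\[
(e^{-\gamma}+o(1))\frac{S(e^x,e^{2x})}{2x}=(e^{-\gamma}+o(1))\rho(e^x),
\]
by \eqref{eq:cheb}. It remains to couple the two models with error $O(h^{-1/2})$.

Divide $(h^{1/3},\infty)$ into consecutive intervals $I_p$, indexed in order by the primes with $\log p>h^{1/3}$, such that $\int_{I_p}dt/t=1/p$. By the prime number theorem, every $t\in I_p$ with $t\le3h$ is within $h^{-10}$ of $\log p$. The number of Poisson points in $I_p$ can be coupled to equal $G_p$ with probability $1-O(p^{-2})$. With probability $1-O(h^{-1/2})$, all these couplings succeed and there are at most $h$ points in $(0,3h]$. The two versions of $E(x)$ can then differ only if some submultiset containing a Poisson point has sum within $h^{-9}$ of $x-u$, $x$ or $2x$. The expected number of distinct submultisets of the points in $(0,3h]$ is $O(h)$. Given their number, the Poisson points in this range are independent with density at most $1$. So the last event has probability $O(h^{-8})$.
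\end{proof}

We must therefore show that $\Pr(E(\theta h))\ge(1-o(1))\Pr(E(h))$, and we know that $\Pr(E(h))=\Theta(h^{-\delta}k^{-3/2})$.

For integers $k/2\le j\le k$, let $t_j=2^{j-k+1}h=\Theta(2^j)$, let $N_j$ be the number of points in $(0,t_j]$, and let $W_j=N_j-j$. Let $W^*$ be the maximum of $0$ and all the $W_j$. We call the intervals $(t_{j-1},t_j]$ \emph{blocks}. Given all the $N_j$, the (randomly labelled) points in the blocks are independent, and each has density $1/(t\log2)$ on its block.

The next two estimates are crude forms of Ford's barrier argument~\cite{For08}, written using the change of measure in~\cite{GS}. Let $z=1/\log2<2$, and let $\QQ$ be the probability measure with density proportional to $z^{N_k}$. Under $\QQ$ the increments $N_j-N_{j-1}$ are independent Poisson variables with mean $1$, independent of the lower points and of $u$. We have $\E z^{N_k}=\Theta(h^{z-1})$ and $z-1-\log_2z=-\delta$, so
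\begin{equation}\label{eq:tilt}
\frac{d\Pr}{d\QQ}=O\bigl(h^{-\delta}z^{-W_k}\bigr).
\end{equation}

Now condition on $u$ and all the $N_j$, and write $N=N_k$. Suppose $u\le h/4$ and $N\le h^{1/3}$, which fails with probability $O(h^{-1/4})$. A set of points witnessing $E(h)$ contains a point of size at least $h/(2N)$, and the points in that block have density $O(N/h)$. A union bound over all sets of points shows that $E(h)$ has conditional probability $O(2^NuN/h)=O(uN2^{W_k})$. If $t_j<h/(2N)$, we can instead take a union bound over the part of the witness above $t_j$, whose sum lies in $[h-u-Nt_j,h]$. This gives the bound
\[
O\bigl(2^{N-N_j}(u+Nt_j)N/h\bigr)=O\bigl((1+u)N^22^{W_k-W_j}\bigr),
\]
and the latter bound is trivial if $t_j\ge h/(2N)$. So the conditional probability is $O((1+u)N^22^{W_k-W^*})$. Note that $N\le k+W^*$ and $z^{-W_k}2^{W_k-W^*}=z^{-W^*}(2/z)^{-(W^*-W_k)}$. By \eqref{eq:tilt}, there is therefore $c>0$ such that for every event $\cB$ determined by $u$ and the $N_j$,
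\begin{equation}\label{eq:weight}
\Pr(E(h)\cap\cB)=O\Bigl(h^{-\delta}k^2\,\E_{\QQ}\bigl[(1+u)e^{-c(W^*+|W_k|)}\one_{\cB}\bigr]+h^{-1/4}\Bigr).
\end{equation}

Let $r=\lceil\sqrt k\rceil$ and $C=\lceil\log_2(1/\theta_0)\rceil$, and fix an arbitrary $\eta>0$.

\begin{claim}\label{claim:threshold}
There is a deterministic integer $i\in[0.55k,0.65k]$ such that, conditioned on $E(h)$, the following hold together with probability at least $1-\eta-o(1)$.
\begin{enumerate}
\item[(i)] $u\le L$, $W^*\le L$ and $W_k\ge-L$;
\item[(ii)] $N_i-N_{i-C}\le L$, and $|W_j-W_i|\le k^{0.3}$ for $i\le j\le i+2r$;
\item[(iii)] $W_i\le-2k^{0.3}$.
\end{enumerate}
\end{claim}

\begin{proof}
For any $i$, the Chernoff bound shows that (ii) fails with $\QQ$-probability $e^{-\Omega(L)}$. So by \eqref{eq:weight}, the probability that $E(h)$ holds but (i) or (ii) fails is $h^{-\delta}e^{-\Omega(L)}=o(\Pr(E(h)))$.

For (iii), take $K=\lceil20/\eta\rceil$ integers in $[0.55k,0.65k]$, separated by $\Omega(k)$. If (i) holds and (iii) fails at $i$, then $|W_i|\le2k^{0.3}$. A Poisson variable with mean $\Omega(k)$ takes each value with probability $O(k^{-1/2})$, so the $\QQ$-probability that this happens at $20$ or more of our integers is $O((k^{-0.2})^{20})=O(k^{-4})$. By \eqref{eq:weight}, this event has probability $O(k^{-1/2})$ given $E(h)$. Thus the conditional expected number of our integers at which (iii) fails is at most $20+o(1)$, and one of them is a suitable choice of $i$.
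\end{proof}

Fix this $i$ and let $s=t_i=O(h^{0.65})$. Call the points in $(0,\theta s]$, $(\theta s,s]$ and $(s,2h]$ \emph{low}, \emph{middle} and \emph{high}, respectively. Let $N^-$ and $Z$ be the numbers of low and middle points. For $j\ge i$ let $V_j=W_j-Z$, which does not depend on the middle points. Call $(t_{i+r},t_{i+2r}]$ the \emph{window}. Let $\cG$ be the event that the window contains at least $r/2$ points and
\[
u\le L,\qquad V_k\ge-2L,\qquad V_j\le L\ \ (i\le j\le k),\qquad V_j\le-k^{0.3}\ \ (i\le j\le i+2r).
\]
Then $\cG$ is independent of the middle points. By Claim~\ref{claim:threshold} and \eqref{eq:tilt},
\begin{equation}\label{eq:G}
\Pr\bigl(E(h)\cap\cG\cap\{Z\le L\}\bigr)\ge(1-\eta-o(1))\Pr(E(h)),\qquad\Pr(\cG)\le h^{-\delta}e^{O(L)}.
\end{equation}

Until further notice, condition on $u$, the low points, and the number of high points in each block, and suppose that $\cG$ holds. All estimates will be uniform in this data. Let $y=(y_1,\dots,y_q)$ be the high points, where $q\le2k$, and write $y(I)=\sum_{l\in I}y_l$ for $I\subseteq[q]=\{1,\dots,q\}$. Let $\alpha=2^{N^-+2L}$. Say a measurable set $\cA\subseteq[0,k^2s]$ is \emph{admissible} if its measure $|\cA|$ is at most $\alpha$, and define
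\[
\pi(\cA)=\Pr\bigl(y([q])\le2h,\text{ and }h-y(I)\in\cA\text{ for some }I\subseteq[q]\bigr).
\]
The main step is to show that $\pi(\cA)$ essentially depends only on $|\cA|$.

\begin{claim}\label{claim:poisson}
There is a function $\lambda(y)\ge0$ such that, uniformly over admissible $\cA$,
\[
\pi(\cA)=(1+o(1))\,\E\Bigl[\one_{y([q])\le2h}\bigl(1-e^{-\lambda(y)|\cA|}\bigr)\Bigr]+O\bigl(e^{-\Omega(L^2)}\bigr).
\]
\end{claim}

\begin{proof}
Say $I$ is \emph{large} if it includes a point from a block with $t_j\ge h/(4k)$. If $I$ is large then $y(I)$ has density $O(k/h)$, and otherwise $y(I)\le h/2$. In particular,
\begin{equation}\label{eq:total}
\Pr\bigl(|y([q])-2h|\le h^{0.7}\bigr)=O(kh^{-0.3}).
\end{equation}
Since $N^-+N_j-N_i=V_j+j$, we also have
\begin{equation}\label{eq:alpha}
\alpha2^{N_j-N_i}/t_j=O\bigl(2^{2L+V_j}\bigr)\quad(i\le j\le k),\qquad\text{so}\qquad2^q\alpha k/h\le e^{O(L)}.
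\end{equation}

We now perturb $y$. Let $\nu\ge r/2$ be the number of points in the window. Consider the subspace of $\RR^q$ consisting of vectors which are supported on the indices of these points and have coordinate sum zero. Let $g$ be a standard Gaussian vector in this subspace, let $g'$ be a standard Gaussian vector in $\RR^q$, with $y,g,g'$ independent, and let
\[
y'=y+\sigma g+\sigma'g',\qquad\text{where }\sigma=se^{L^2}\text{ and }\sigma'=se^{-L^2}.
\]
Shifting a point of the block $(t_{j-1},t_j]$ by $x$ changes its distribution by $O(|x|/t_j)$ in total variation. Every relevant block has $t_j\ge s$, and those in the window have $t_j\ge2^rs$. So the distributions of $y$ and $y'$ differ by $O(ke^{-L^2})$. Together with \eqref{eq:total}, this lets us replace $y(I)$ by $y'(I)$ in the definition of $\pi(\cA)$, while keeping the condition $y([q])\le2h$, with error $e^{-\Omega(L^2)}$. Say $I$ is a \emph{hit} if $h-y'(I)\in\cA$.

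Let $v_I$ be the orthogonal projection of the indicator vector $\one_I$ onto our subspace, and let $\ell=L\sigma\sqrt\nu$. Say $I$ is a \emph{candidate} if $\|v_I\|^2\ge\nu/5$ and $|y(I)-h|\le\ell$. We may ignore hits which are not candidates. Indeed, with probability $1-e^{-\Omega(L^2)}$ all hits are large. Given $g$ and $g'$, a large set is a hit with probability $O(\alpha k/h)$. A hit which is not a candidate has $\|v_I\|^2<\nu/5$ or $|y'(I)-y(I)|\ge\ell/2$. The former holds for an $e^{-\Omega(\nu)}$-fraction of all sets. The latter depends only on $g$ and $g'$, and has probability $e^{-\Omega(L^2)}$ because $y'(I)-y(I)$ has variance at most $\sigma^2\nu$. By \eqref{eq:alpha}, the expected number of such large hits is $e^{-\Omega(L^2)}$.

Say an ordered pair $(I,J)$ is \emph{close} if $|\langle v_I,v_J\rangle|>k^{-0.1}\nu$. Let $R$ be the number of candidates, and let $R'$ be the number of close pairs of candidates (this includes all pairs $(I,I)$). By \eqref{eq:alpha}, $(\alpha/\ell)\E R\le e^{O(L)}$. To estimate $\E R'$, consider $I\ne J$, and let $(t_{j-1},t_j]$ be the highest block in which they differ. Exposing last a point of this block which belongs to just one of them, we see that both are candidates with probability $O((k\ell/h)(\ell/t_j))$. Given $I$ and $j$, there are at most $2^{N_j-N_i}$ choices of $J$. If $j>i+2r$, then at most $2^{N_j-N_i}e^{-\Omega(k^{0.3})}$ of these give close pairs. This follows from Hoeffding's inequality, as $\langle v_I,v_J\rangle=\langle v_I,\one_J\rangle$ and $v_I$ has at most $\nu$ nonzero entries, which lie in $[-1,1]$ and sum to zero. So by \eqref{eq:alpha} and the definition of $\cG$,
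\[
\Bigl(\frac\alpha\ell\Bigr)^2\E R'\le e^{O(L)}\Bigl(\sum_{j=i}^{i+2r}2^{V_j}+e^{-\Omega(k^{0.3})}\sum_{j>i+2r}2^{V_j}\Bigr)\le e^{-\Omega(k^{0.3})},
\]
where the term $j=i$ accounts for the pairs $(I,I)$. By Markov's inequality, with probability $1-e^{-\Omega(L^2)}$ we have
\begin{equation}\label{eq:R}
(\alpha/\ell)R\le e^{L^2},\qquad(\alpha/\ell)^2R'\le e^{-k^{1/4}}.
\end{equation}

Given $y$, each $y'(I)$ is Gaussian. Let $\lambda(y)$ be the sum, over all candidates $I$, of the conditional density of $y'(I)$ at $h$. Condition on an outcome of $y$ satisfying \eqref{eq:R}. Let $X$ be the number of candidates which are hits, and let $\Lambda=\lambda(y)|\cA|$. We will show that for each fixed $d\ge1$,
\begin{equation}\label{eq:moments}
\E\bigl[X(X-1)\cdots(X-d+1)\bigr]=(1+o(1))\Lambda^d+O\bigl(e^{-k^{1/5}}\bigr).
\end{equation}
Both the left side and $\Lambda^d$ are sums over $d$-tuples of candidates. First consider a tuple $(I_1,\dots,I_d)$ with no close pair. The variables $y'(I_1),\dots,y'(I_d)$ have standard deviations $\Theta(\sigma\sqrt\nu)$ and correlations $O(k^{-0.1})$, and their means are within $O(L)$ standard deviations of $h$. Since $k^{-0.1}L^2=o(1)$ and $Lk^2s/\sigma=o(1)$, their joint density throughout $[h-k^2s,h]^d$ is $1+o(1)$ times the product of their densities at $h$. So these tuples contribute equally to the two sums, up to a factor $1+o(1)$.

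By \eqref{eq:R}, the remaining tuples contribute $O(R'R^{d-2}(L\alpha/\ell)^d)=O(e^{-k^{1/5}})$ to $\Lambda^d$. Now consider a tuple of distinct candidates which includes a close pair. Two distinct nonzero $0/1$ vectors are linearly independent, so we can choose a basis for the span of $\one_{I_1},\dots,\one_{I_d}$, from among these vectors, which includes the close pair. Suppose it has size $d'$. Its Gram determinant is a positive integer, so the randomness of $g'$ alone shows that all its members are hits with probability at most $(\alpha/\sigma')^{d'}\le(e^{3L^2}\alpha/\ell)^{d'}$. There are at most $R'R^{d'-2}$ choices for the basis. Each arises from $O(1)$ tuples, since a $d'$-dimensional subspace contains at most $2^{d'}$ vectors with $0/1$ entries. By \eqref{eq:R} the total contribution is again $O(e^{-k^{1/5}})$, proving \eqref{eq:moments}.

For any fixed $K$, if $\Lambda\le K$ then \eqref{eq:moments} and the Bonferroni inequalities give $\Pr(X>0)=1-e^{-\Lambda}+o(\Lambda)+O(e^{-L^2})$. If $\Lambda>K$, then $\Pr(X>0)\ge(\E X)^2/\E X^2\ge1-1/K-o(1)$. As $K$ is arbitrary,
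\[
\Pr(X>0)=(1+o(1))(1-e^{-\Lambda})+O(e^{-L^2})
\]
uniformly in $\Lambda$. Averaging over $y$ proves the claim.
\end{proof}

We can now carry out the rescaling. Delete the middle points and multiply every high point by $\theta$. The measure $dt/t$ is scale-invariant, so the resulting multiset has the same distribution as the original points in $(0,2\theta h]$. Let $E'$ be the event $E(\theta h)$ for this new multiset.

Let $\cS$ be the union of the intervals $[x,x+u]$ over all subset sums $x$ of the low points, so that $|\cS|\le L2^{N^-}$. Let $\cS'$ be the union of the translates of $\cS$ by the subset sums of the middle points, so that $|\cS'|\le2^Z|\cS|$. The set $\theta^{-1}\cS$ is admissible, and so is $\cS'$ when $Z\le L$. By \eqref{eq:total}, the low and middle points may be neglected in the conditions on the total sum. So, with error $O(kh^{-0.3})$, the conditional probability of $E'$ is $\pi(\theta^{-1}\cS)$. With the same error, given also the middle points with $Z\le L$, the conditional probability of $E(h)$ is $\pi(\cS')$.

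The variable $Z$ is Poisson with mean $\log(1/\theta)$, so $\E2^Z=1/\theta$. By Jensen's inequality, for each $\lambda\ge0$,
\[
\E\bigl[1-e^{-\lambda|\cS'|}\bigr]\le1-e^{-\lambda|\cS|/\theta}=1-e^{-\lambda|\theta^{-1}\cS|}.
\]
The middle points are independent of $y$, so we may apply this with $\lambda=\lambda(y)$. Using Claim~\ref{claim:poisson} for both sets, and then removing the conditioning, we obtain
\[
\Pr\bigl(E(h)\cap\cG\cap\{Z\le L\}\bigr)\le(1+o(1))\Pr(E(\theta h))+\Pr(\cG)e^{-\Omega(L^2)}.
\]
By \eqref{eq:G}, it follows that $\Pr(E(\theta h))\ge(1-\eta-o(1))\Pr(E(h))$. Since $\eta>0$ was arbitrary, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:gain}}\label{sec:gain}

Let $\ell=\log(b/a)$. Say a divisor $d$ of an integer $v$ is \emph{isolated} if no other divisor $d'$ of $v$ satisfies $\log(d/d')\in[-2,2]\cup[\ell-2,\ell+2]$. Let $I(v)$ be the number of isolated divisors of $v$. Without the second interval, this notion and the following estimate are due to Ford~\cite{For08}. We adapt his argument (see also~\cite{For08b}).

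\begin{claim}\label{claim:isolated}
Uniformly in $\ell$, we have $\sum_{v\le y}I(v)/v=\Omega(\mu(y)\log^2y)$ as $y\to\infty$.
\end{claim}

\begin{proof}
Let $j_0$ be a large absolute constant and let $k=\lfloor\log_2\log y\rfloor-2j_0$. For $1\le i\le k$, let $D_i$ be the set of primes with $2^{j_0+i-1}<\log p\le2^{j_0+i}$. By Mertens' estimate, $\sigma_i:=\sum_{p\in D_i}1/p=\log2+O(2^{-j_0-i})$. Moreover, the primes with $\log p$ in any given interval of length $4$ contribute $O(2^{-j_0-i})$ to this sum.

Fix a sequence $\xi_1,\dots,\xi_k$ satisfying \eqref{eq:ballot}, and note that $\xi_i\le i$. For each $i$, choose $\xi_i$ primes from $D_i$ independently, taking $p$ with probability $1/(\sigma_ip)$. Let $v$ be the product of all $k$ chosen primes. If $j_0$ is large, then $\log v\le C_02^{j_0+k}\le\log y$, and the primes are distinct with probability at least $3/4$.

Fix a subset of the $k$ choices, with product $d$. There are at most $2^{W_i+i}$ other subsets whose last difference from it is in $D_i$. If $d'$ is the product of one of them, then exposing a differing prime in $D_i$ last shows that $\log(d/d')$ lies in one of the two forbidden intervals with probability $O(2^{-j_0-i})$. The sum of all these probabilities is $O(C_02^{-j_0})$, which is at most $1/4$ for large $j_0$. So $\E[I(v)\one_{v\text{ squarefree}}]\ge2^{k-1}$.

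Each possible squarefree value of $v$ has probability $v^{-1}\prod_i\xi_i!\,\sigma_i^{-\xi_i}$. So the sum of $I(v)/v$ over these values is at least
\[
2^{k-1}\prod_{i=1}^k\frac{\sigma_i^{\xi_i}}{\xi_i!}=\Omega\Bigl((2e\log2)^k\prod_{i=1}^k\frac{e^{-1}}{\xi_i!}\Bigr).
\]
Different sequences $(\xi_i)$ give different integers $v$. Summing over the sequences and applying Lemma~\ref{lem:ballot}, we obtain $\Omega((2e\log2)^kk^{-3/2})$. This is the required bound, as $2e\log2=2^{2-\delta}$.
\end{proof}

Let $\eta=\min\{1/2,\log(1+\eps_0)\}$, so that $\ell\ge2\eta$. Consider the integers $w=pv$, where $v\le\sqrt a$ and $e^{-\eta}b<pd\le b$ for some isolated divisor $d$ of $v$. Each satisfies $w\le ab$ and $p>\sqrt a$. So $w$ determines $p$ and $v$, and it then determines $d$ because $d$ is isolated.

Clearly $f_w(b)\ge e^{-1/2}$. We check that $f_w(a)\le e^{-2}$. The divisors of $v$ are at most $\sqrt a\le e^{-2}a$. Any other divisor of $w$ has the form $pd'$ with $d'\mid v$. If $pd'\le a$, then $\log(d/d')>\ell-\eta>0$. As $d$ is isolated, this forces $\log(d/d')>\ell+2$, and hence $pd'<e^{-2}a$.

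So each of our integers has $f_w(b)-f_w(a)\ge1/3$. For given $v$ and $d$, the sum of $1/p$ over the permitted primes is $\Omega(1/\log n)$, by the prime number theorem. By Claim~\ref{claim:isolated}, the sum in the lemma is therefore
\[
\Omega\Bigl(\frac1{\log n}\sum_{v\le\sqrt a}\frac{I(v)}v\Bigr)=\Omega(\mu(n)\log n),
\]
as required.\qed

\section{Concluding remarks}\label{sec:concluding}

We have shown that for large $n$, the graph $K_{n,n}$ has the fewest induced subgraph sizes among bipartite graphs with $n^2$ edges. The conjecture in~\cite{NST} is stated for every $n$, and our argument leaves the finitely many remaining values open. We have not computed the threshold, which would certainly be very large. A natural first step towards removing it would be an elementary proof that $M(a,b)\ge M(n)$ whenever $ab=n^2$.

It would also be interesting to know how much a rectangle gains over the square. Our proof gives $\rho(a,b)\ge(1+\Omega(1))\rho(\sqrt{ab})$ when $b/a$ is bounded away from $1$, but it does not identify the ratio. Is $\rho(n/t,nt)$ asymptotically nondecreasing in $t\ge1$?

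Finally, one can ask the same question for $r$-partite $r$-uniform hypergraphs with $n^r$ edges, where the complete hypergraph corresponds to the $r$-dimensional multiplication table. For $r\ge3$ we do not know whether the balanced complete hypergraph is extremal.

\end{document}
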